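# The Secrecy Capacity of the Wiretap Channel with Causal State Information to Within Two Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secrecy capacity of the discrete memoryless wiretap channel whose state is known causally to the encoder and the decoder is determined to within 2 bits per transmission, for every channel and all alphabet sizes. New single-letter lower and upper bounds are established. They maximize the same expression and differ in one term of a constraint. The lower bound contains that of Chia and El Gamal, and can exceed it and its later extensions by an arbitrarily large amount. The upper bound can lie arbitrarily far below the secrecy capacity with noncausal state information. The gap is bounded by means of a functional representation lemma whose loss is an absolute constant. The bounds coincide for a new class of channels, and an example shows that the upper bound is not always achievable.

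## I. Introduction

A sender $X$ transmits to a receiver $Y$ over a memoryless channel governed by an i.i.d. state $S$, while an eavesdropper observes a second output $Z$. Without a state, the secrecy capacity was found by Wyner [1] and by Csiszár and Körner [2]. A state observed by both legitimate parties has two competing uses. The sender can adapt the input to it, and the two parties can distill a key from it, but an adapted input may reveal part of the key.

Building on the key agreement scheme of Khisti, Diggavi, and Wornell [4], Chia and El Gamal [3] proved that the secrecy capacity with causal state information satisfies

$$
\begin{aligned}
C_{\rm S-CSI}\ge\max\Big\{&\max_{p(v,x|s)}\min\{I(V;Y|S)-I(V;Z|S)+H(S|Z),\ I(V;Y|S)\},\\
&\max_{p(v)p(x|v,s)}\min\{H(S|Z,V),\ I(V;Y|S)\}\Big\}.
\end{aligned}\tag{1}
$$

Han and Sasaki [5], [6] strengthened the secrecy criterion and extended (1) by superposition coding. Bassi, Piantanida, and Shamai [7] gave a lower bound for channels with generalized feedback that also applies here. For noncausal state information, Han and Sasaki [6, Sec. III] showed that the scheme of [8], [9] is optimal:

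$$
C_{\rm S-NCSI}=\max_{p(u,v,x|s)}\min\{I(V;Y|U,S)-I(V;Z|U,S)+H(S|Z,U),\ I(U,V;Y|S)\}.\tag{2}
$$

This is the best general upper bound on $C_{\rm S-CSI}$ in the published work known to us.

We show that each of these bounds can be arbitrarily far from $C_{\rm S-CSI}$, and we give two bounds that are never more than 2 bits apart. Each is obtained by adding one constraint to (2).

Our coding scheme sends a bin index of the previous block, as in relaying [10] and in [7]. In [7], the description is carried by a codeword that must be decodable by itself, and its rate is subtracted from the message rate. Here the bin index helps to decode the previous codeword, which repays its cost. Keys are chained between blocks as in [3]. The converse follows [3], [6] and adds a causality argument of the kind used in causal source coding [11].

The main step is the comparison of the two bounds. The strong functional representation lemma of Li and El Gamal [12] gives a gap that is logarithmic in a mutual information, and that logarithm cannot be removed from their lemma. We obtain a constant by selecting a point of their Poisson process with a random, heavy-tailed rank. Points other than the first were used earlier for one-shot coding [13] and for differential privacy [14].

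Section II defines the problem and Section III states the results. Sections IV, V, and VI prove the lower bound, the upper bound, and the gap.

## II. Problem Definition

We use the model of [3]. The channel $p(y,z|x,s)$ has finite alphabets, and the states are i.i.d. with pmf $p(s)$. The message $M$ is uniform on $[1:2^{nR}]$ and independent of $S^n$. A causal encoder draws $X_i$ from a conditional pmf $p(x_i|m,s^i,x^{i-1})$. The decoder forms an estimate $\hat M$ from $(Y^n,S^n)$.

A rate $R$ is achievable if some sequence of codes has $\mathrm P\{\hat M\ne M\}\to0$ and $I(M;Z^n)/n\to0$. The supremum of such rates is $C_{\rm S-CSI}$. Allowing the encoder to see $S^n$ in advance defines $C_{\rm S-NCSI}$.

Throughout, $B=(Y,S)$ is the decoder's observation, $[x]^+=\max\{x,0\}$, and $[x]^-=[-x]^+$. Information is measured in bits, except in Appendix II. Typicality and the Csiszár sum identity are as in [15].

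## III. Summary of Main Results

Call a triple $(T,U,V)$ of finite random variables, together with an input $X$, *admissible* if

- the joint pmf has the form $p(s)p(t,u,v,x|s)p(y,z|x,s)$;
- $T$ is a function of $U$, and $U$ is a function of $V$;
- $T$ is independent of $S$.

Define

$$
\Delta=I(V;Y|U,S)-I(V;Z|U,S)+H(S|Z,U),\qquad R(U,V)=\min\{\Delta,\ I(V;Y|S)\}.
$$

Replacing $V$ by $(V,S)$ changes neither quantity, and

$$
\Delta=I(V,S;B|U)-I(V,S;Z|U).\tag{3}
$$

By (2), $C_{\rm S-NCSI}$ is the maximum of $R(U,V)$ over all admissible triples.

### Lower Bound

**Theorem 1.** Let $R^-$ be the maximum of $R(U,V)$ over admissible triples such that

$$
H(U|T)\le I(U;Y,S).\tag{4}
$$

Then $C_{\rm S-CSI}\ge R^-$. This remains true under the strong secrecy requirement $I(M;Z^n)\to0$.

Since $I(U;S)=I(U;S|T)$ and $I(T;B)=I(T;Y|S)$, condition (4) is equivalent to each of

$$
H(U|T,B)\le I(T;Y|S),\qquad\qquad H(U|T,S)\le I(U;Y|S).\tag{5}
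$$

It always holds when $U=T$. Constant $T$ and $U$ give the first term of (1), and $T=U=V$ gives the second.

### Upper Bound

**Theorem 2.** Let $R^+$ be the maximum of $R(U,V)$ over admissible triples such that

$$
I(U;Z|T)\le I(U;Y,S).\tag{6}
$$

Then $C_{\rm S-CSI}\le R^+$.

In both theorems it suffices to take $|\mathcal T|\le c$, $|\mathcal U|\le c^2$, and $|\mathcal V|\le c^3$, where $c=|\mathcal X||\mathcal S|+3$ (Appendix V). In particular, the maxima are attained.

To compare with earlier work, let

$$
R_{\rm KDW}=\max_{p(v,x|s)}\big(I(V;Y|S)-I(V;Z|S)+H(S|Z)\big)
$$

be the key rate of [4]. It is at least as large as (1) and as the causal lower bounds of [5], [6]. Let $R_{\rm BPS}$ be the bound of [7, Theorem 1], applied with Shannon strategies as inputs and the state as feedback. Appendix III verifies the comparison just stated and proves the following.

**Proposition 1.** For every integer $\ell\ge1$ there are a channel and a number $a$ such that

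$$
R_{\rm KDW}\le a+4,\qquad R_{\rm BPS}\le a+\ell+2,\qquad C_{\rm S-NCSI}=a+2\ell,
$$

whereas

$$
a+\tfrac32\ell\ \le\ R^-\ \le\ R^+\ \le\ a+\tfrac32\ell+3.
$$

Thus both improvements are unbounded. The proposition also confirms the conjecture in [6, Sec. III] that the noncausal secret key capacity, $\max\Delta$, can exceed $R_{\rm KDW}$.

### Secrecy Capacity Results

**1.** Our main result holds for all channels.

**Theorem 3.** For every discrete memoryless wiretap channel with state,

$$
R^+-2\ \le\ R^-\ \le\ C_{\rm S-CSI}\ \le\ R^+ .
$$

**2.** The left sides of (4) and (6) differ by $H(U|T,Z)$. Hence the bounds coincide whenever some maximizer in Theorem 2 has $H(U|T,Z)=0$.

They also coincide for the following class. Take any channel and add an independent link with input $X'$. On this link the eavesdropper sees $X'$ itself, and the receiver sees the output $Y'$ of a memoryless channel of capacity $C'\ge\log(|\mathcal X||\mathcal S|+3)$. The combined channel has

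$$
C_{\rm S-CSI}=C_{\rm S-NCSI}=\max\ \min\{\Delta,\ I(V;Y|S)+C'\},
$$

where the maximum is over admissible triples for the original channel.

For the converse, apply (2) and (3) to the combined channel, with $S$ included in $V$. Data processing gives

$$
\begin{aligned}
I(V;B,Y'|U)-I(V;Z,X'|U)&\le I(V;B|U,X')-I(V;Z|U,X'),\\
I(V;Y,Y'|S)&\le I(V,X';Y|S)+C'.
\end{aligned}
$$

Now absorb $X'$ into $U$ and $V$. For achievability, choose a maximizer with $|\mathcal U|\le|\mathcal X||\mathcal S|+3$, using the second step of Appendix V with $T$ constant. Let $T=X'$ be an independent capacity-achieving input. The triple $(T,(T,U),(T,V))$ attains the stated rate, and it satisfies the first inequality of (5) because $\log|\mathcal U|\le C'$.

**3.** The constant in Theorem 3 cannot be replaced by zero, as shown in Appendix IV.

**Proposition 2.** There is a channel with $C_{\rm S-CSI}<R^+$.

## IV. Proof of Theorem 1

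We first construct a code that delivers random bits and leaves the eavesdropper uncertain about the bits and the states jointly. The following lemma, proved in Appendix I, converts it into a secrecy code.

**Lemma 1.** Let $L$ be uniform on $\{0,1\}^\lambda$, let $\mathcal C$ be a finite random codebook, and let $L,\mathcal C,S^\nu$ be independent. Suppose that each $X_i$, $i\in[1:\nu]$, is generated from $(L,\mathcal C,S^i)$ and private randomness. Then, even under strong secrecy,

$$
\nu\, C_{\rm S-CSI}\ge\min\{\lambda,\ H(L,S^\nu|Z^\nu,\mathcal C)\}-H(L|B^\nu,\mathcal C).
$$

Fix an admissible triple satisfying (4), and let $\epsilon>0$. Set

$$
\begin{aligned}
R_0&=[I(T;Y|S)-\epsilon]^+, & R_F&=[H(U|T,B)-\epsilon]^+,\\
R_1&=[H(U|T,S)-2\epsilon]^+, & R_2&=[I(V;Y|U,S)-\epsilon]^+.
\end{aligned}
$$

By (5), $R_F\le R_0$. We use $b$ blocks of length $n$, so $\nu=bn$. In block $j$, the bits $L$ supply three indices $L_{j0},L_{j1},L_{j2}$ of rates $R_0-R_F$, $R_1$, $R_2$. We ignore the rounding of index lengths to whole bits. Sequences in block $j$ are written $\mathbf S(j)$, $\mathbf U(j)$, and so on.

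*Codebook generation.* For each block $j$, generate the following objects, all independently:

- a sequence $t^n(f,l_0)\sim\prod_i p(t_i)$ for every $f\in[1:2^{nR_F}]$ and every $l_0$;
- a symbol $u_i(l_1;t,s)\sim p(u|t,s)$ for every $i,l_1,t,s$;
- a symbol $v_i(l_2;u,s)\sim p(v|u,s)$ for every $i,l_2,u,s$;
- a uniform bin index $\beta_j(u^n)\in[1:2^{nR_F}]$ for every $u^n\in\mathcal U^n$.

*Encoding.* Put $F_0=1$. At time $i$ of block $j$, the encoder computes

$$
T_i=t_i(F_{j-1},L_{j0}),\qquad U_i=u_i(L_{j1};T_i,S_i),\qquad V_i=v_i(L_{j2};U_i,S_i),
$$

and draws $X_i\sim p(x|V_i,S_i)$. At the end of the block it sets $F_j=\beta_j(\mathbf U(j))$.

This encoder is causal. The indices used in a block are independent of that block's codebook and states. Hence, averaged over codebooks, the tuples $(T_i,U_i,V_i,X_i,S_i,Y_i,Z_i)$ within a block are i.i.d. with the chosen pmf.

*Decoding and analysis of the probability of error.* The decoder proceeds in three steps and skips any step whose index has rate zero. We analyze each step assuming that the earlier ones succeeded. The transmitted sequences are jointly typical with probability tending to one. Choose the typicality parameter so that the exponent slack $\delta$ is less than $\epsilon$.

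1. For each $j\le b$, it finds the unique $(f,l_0)$ whose codeword is jointly typical with $\mathbf B(j)$. Since $R_0=I(T;B)-\epsilon$, this recovers $(F_{j-1},L_{j0})$.

2. For each $j<b$, it now knows $\mathbf T(j)$ and $F_j$. For every $l_1$ it forms $\mathbf u(l_1)=(u_i(l_1;T_i,S_i))_{i=1}^n$. It looks for the unique $l_1$ such that $\mathbf u(l_1)$ is jointly typical with $(\mathbf T(j),\mathbf B(j))$ and lies in bin $F_j$.

   Given $(\mathbf T(j),\mathbf S(j))$, a wrong candidate has law $\prod_i p(u_i|T_i,S_i)$ and is independent of $(\mathbf U(j),\mathbf Y(j))$. On the typical event, it equals $\mathbf U(j)$ with probability at most $2^{-n(H(U|T,S)-\delta)}$. It differs from $\mathbf U(j)$ and passes both tests with probability at most
   $$
   2^{-n(I(U;Y|T,S)+R_F-\delta)}\le2^{-n(H(U|T,S)-\epsilon-\delta)}.
   $$
   The union bound over $2^{nR_1}$ candidates therefore tends to zero.

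3. For each $j<b$, it finds the unique $l_2$ such that $(v_i(l_2;U_i,S_i))_{i=1}^n$ is jointly typical with $(\mathbf U(j),\mathbf B(j))$. This succeeds because $R_2=I(V;Y|U,S)-\epsilon$.

Only $L_{b1}$ and $L_{b2}$ remain undecoded. For fixed $b$, Fano's inequality gives

$$
H(L|B^\nu,\mathcal C)\le n(R_1+R_2)+o(n).\tag{7}
$$

*Analysis of the information leakage rate.* Give the eavesdropper $G_j=(L_{j0},\mathbf U(j),\mathbf Z(j))$ in block $j$. Since $F_{j-1}$ is a function of $\mathbf U(j-1)$ and $\mathcal C$, the sequence $\mathbf T(j)$ is determined by $(G^{j-1},L_{j0},\mathcal C)$. Moreover, $(L,S^\nu,\mathcal C)$ determines $\mathbf V(j)$, and $\mathbf Z(j)$ is generated memorylessly from $(\mathbf V(j),\mathbf S(j))$. Therefore

$$
\begin{aligned}
I(L,S^\nu;G_j|G^{j-1},\mathcal C)
&\le H(L_{j0})+H(\mathbf U(j)|\mathbf T(j))+H(\mathbf Z(j)|\mathbf U(j))-nH(Z|V,S)\\
&=n\big(R_0-R_F+H(U|T)+I(V,S;Z|U)\big).
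\end{aligned}
$$

Sum over $j$ and subtract from $H(L,S^\nu)$. Using $H(U|T)=H(U|T,S)+I(U;S)$, we obtain

$$
\begin{aligned}
\tfrac1\nu H(L,S^\nu|Z^\nu,\mathcal C)
&\ge R_1+R_2+H(S)-H(U|T)-I(V,S;Z|U)\\
&\ge H(S|U)+I(V;Y|U,S)-I(V,S;Z|U)-3\epsilon\\
&=\Delta-3\epsilon .
\end{aligned}\tag{8}
$$

*Rate analysis.* The rate of $L$ is

$$
R_0-R_F+R_1+R_2\ge I(T;Y|S)+I(U;Y|T,S)+I(V;Y|U,S)-4\epsilon=I(V;Y|S)-4\epsilon.
$$

Substitute this, (7), and (8) into Lemma 1. Letting $n\to\infty$, then $b\to\infty$, and then $\epsilon\to0$ gives $C_{\rm S-CSI}\ge R(U,V)$. ∎

## V. Proof of Theorem 2

Take a sequence of codes that achieves rate $R$, and define

$$
T_i=Z^{i-1},\qquad U_i=(Z^{i-1},B_{i+1}^n),\qquad V_i=(M,S^n,U_i).
$$

Because $Y$ and $Z$ are not fed back, $V_i\to(X_i,S_i)\to(Y_i,Z_i)$ is a Markov chain. Because the encoder is causal, $T_i$ is independent of $S_i$. Let $Q$ be uniform on $[1:n]$ and independent of everything else. Then $T=(Q,T_Q)$, $U=(Q,U_Q)$, $V=(Q,V_Q)$ is admissible with $(X,S,Y,Z)=(X_Q,S_Q,Y_Q,Z_Q)$.

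For some $\epsilon_n\to0$,

$$
\begin{aligned}
n(R-\epsilon_n)&\overset{(a)}\le I(M;B^n)-I(M;Z^n)\\
&\overset{(b)}\le I(M,S^n;B^n)-I(M,S^n;Z^n)\\
&\overset{(c)}=\sum_{i=1}^n\big(I(V_i;B_i|U_i)-I(V_i;Z_i|U_i)\big)=n\Delta .
\end{aligned}\tag{9}
$$

Here $(a)$ uses Fano's inequality and secrecy, $(b)$ uses $I(S^n;B^n|M)=H(S^n|M)\ge I(S^n;Z^n|M)$, and $(c)$ is the Csiszár sum identity. Fano's inequality also gives

$$
n(R-\epsilon_n)\le I(M;Y^n|S^n)=\sum_{i=1}^nI(M;Y_i|S^n,Y_{i+1}^n)\le nI(V;Y|S).
$$

Finally, one more use of the sum identity gives

$$
nI(U;Z|T)=\sum_{i=1}^nI(B_{i+1}^n;Z_i|Z^{i-1})=\sum_{i=1}^nI(Z^{i-1};B_i|B_{i+1}^n)\le nI(U;B).
$$

Thus (6) holds and $R-\epsilon_n\le R^+$. ∎

## VI. Proof of Theorem 3

It remains to show that $R^-\ge R^+-2$. We use the following representation lemma, proved in Appendix II.

**Lemma 2.** For any finite random variables $(S,U,Z)$ there is a finite random variable $\Phi$, independent of $S$, such that $\Phi\to(S,U)\to Z$ is a Markov chain and at least one of the following holds:

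(a) $H(U|S,\Phi)=0$ and $H(S|Z,\Phi)\ge H(S|Z,U)-2$;

(b) $H(U|S,\Phi)\le I(U;Z)-I(U;S)$ and $H(S|Z,U,\Phi)\ge H(S|Z,U)-2$.

Let $(T,U,V)$ be admissible and satisfy (6). Apply Lemma 2 to $((T,S),U,(T,Z))$, and generate $\Phi$ from $(U,S)$, conditionally independently of all other variables. Put

$$
T'=(T,\Phi),\qquad V'=(V,\Phi).
$$

Since $\Phi$ is independent of $(T,S)$, the variable $T'$ is independent of $S$. Conditional independence gives

$$
\begin{gathered}
I(V';Y|S)=I(V;Y|S),\\
I(V';Y|U,\Phi,S)=I(V;Y|U,S),\qquad I(V';Z|U,\Phi,S)=I(V;Z|U,S).
\end{gathered}\tag{10}
$$

*Case 1: alternative (a) holds.* Take $U'=T'$, so that (4) holds trivially. Since $U$ is a function of $(T',S)$, conditioning on $(U',S)$ is the same as conditioning on $(U,\Phi,S)$. Also $H(S|Z,U')\ge H(S|Z,U)-2$. By (10), $R(U',V')\ge R(U,V)-2$.

*Case 2: alternative (b) holds.* Take $U'=(U,\Phi)$. Again (10) gives $R(U',V')\ge R(U,V)-2$. By (b) and (6),

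$$
H(U'|T',S)\le I(U;Z|T)-I(U;S|T)\le I(U;B)-I(U;S)=I(U';Y|S).
$$

This is the second form of (4) given in (5).

In both cases $(T',U',V')$ is admissible and satisfies (4). Hence $R^-\ge R(U,V)-2$. ∎

## VII. Conclusion

Adding the constraint $I(U;Z|T)\le I(U;Y,S)$ to the noncausal capacity formula gives the causal secrecy capacity to within 2 bits. Replacing $I(U;Z|T)$ by $H(U|T)$ gives an achievable rate with the same accuracy. None of the earlier bounds discussed here is within any constant of the capacity on all channels.

We have not determined the capacity exactly, and by Proposition 2 our upper bound is not the exact answer. The worst-case value of $R^+-C_{\rm S-CSI}$ lies in $(0,2]$. We do not claim that 2 is optimal.

## Appendix I: Proof of Lemma 1

We use two standard results [16, Ch. 17].

- *Privacy amplification.* If $(A_i,E_i)$ are i.i.d. finite pairs and $0<k<H(A|E)$, there are functions $K=K(A^m)\in\{0,1\}^{\lfloor mk\rfloor}$ with $H(K|E^m)\ge mk-o(m)$.
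- *Wiretap coding.* On a finite memoryless wiretap channel $M\to(\tilde Y,\tilde Z)$ with any input pmf, every rate below $H(M|\tilde Z)-H(M|\tilde Y)$ is achievable with strong secrecy.

If the minimum in the lemma is zero, there is nothing to prove. Otherwise fix $k>0$ below it. A *round* consists of $m$ independent repetitions of the given scheme, each with its own bits and codebook. Run $r$ independent rounds.

By privacy amplification, round $j$ yields a key $K_j$ of $\lfloor mk\rfloor$ bits that is a function of the round's bits and states. Its entropy given the round's codebooks and eavesdropper outputs is at least $mk-o(m)$. Let $\bar L_j$ be the first $\lfloor mk\rfloor$ bits used in round $j$, and define

$$
M_j=\bar L_j\oplus K_{j-1},\qquad M=(M_2,\dots,M_r).
$$

For fixed states, replacing $\bar L_2,\dots,\bar L_r$ by $M_2,\dots,M_r$ is a triangular bijection on the collection of all bits. Hence $M$ and the remaining bits are jointly uniform and independent of the states and codebooks. The same joint law is therefore produced by a causal encoder that is given $M$, sets $\bar L_j=M_j\oplus K_{j-1}$, and draws the remaining bits privately.

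Let $\tilde B,\tilde Z,\tilde{\mathcal C}$ collect the observations and codebooks of all rounds. The variables $\bar L_j$ and $M_{j+1}^r$ are functions of rounds $j,\dots,r$, which are independent of round $j-1$. Conditioning on those rounds gives

$$
H(M|\tilde Z,\tilde{\mathcal C})=\sum_{j=2}^rH(M_j|M_{j+1}^r,\tilde Z,\tilde{\mathcal C})\ge(r-1)(mk-o(m)).
$$

Since $M$ is a function of the bits and the states,

$$
H(M|\tilde B,\tilde{\mathcal C})\le rm\,H(L|B^\nu,\mathcal C).
$$

Fix codebooks for which the difference of these two entropies is at least its average. Repeated use of the resulting encoder defines a memoryless wiretap channel $M\to(\tilde B,\tilde Z)$, and every code for it is a causal code for the original channel. Apply wiretap coding, divide by $rm$, and let $m,r\to\infty$. This gives $\nu C_{\rm S-CSI}\ge k-H(L|B^\nu,\mathcal C)$. ∎

## Appendix II: Proof of Lemma 2

In this appendix information is measured in nats, so the permitted loss is $\ln4>1.386$. Let $\gamma=0.5772\ldots$ be Euler's constant. An exponential variable $\eta$ of mean one has $\mathrm E\ln\eta=-\gamma$. Taking $\eta$ independent of $(S,U,Z)$, define

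$$
D=\ln\frac{p(U|Z)}{p(U|S)},\qquad G=D-\ln\eta-\gamma,\qquad \mu=I(U;Z)-I(U;S),\qquad t=\mathrm E[G]^- .
$$

Then $\mathrm ED=\mathrm EG=\mu$ and $\mathrm E[G]^+=\mu+t$.

**1. Construction.** Let $\Phi$ be a Poisson process on $\mathcal U\times(0,\infty)$, independent of $S$, whose intensity is counting measure times Lebesgue measure. It is replaced by a finite variable in step 6.

For a pmf $q$ on $\mathcal U$, give the point $(u,\tau)$ the *$q$-score* $\tau/q(u)$, which is infinite if $q(u)=0$. By the mapping and marking theorems [17, Ch. 5], the ordered finite scores form a unit-rate Poisson process. Their labels $u$ are i.i.d. with pmf $q$ and independent of the scores.

Let $\Gamma_1<\Gamma_2<\cdots$ be the $p(\cdot|S)$-scores, and let $N$ be a random positive integer independent of $(S,\Phi)$. Select the point $(U,\tau)$ with score $\Gamma_N$, and draw $Z\sim p(z|S,U)$. Then $(S,U,Z)$ has the prescribed law and is independent of $(N,\Gamma_N)$. The required Markov chain holds, and

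$$
H(U|S,\Phi)\le H(N).
$$

The $p(\cdot|Z)$-score of the selected point is $\xi=\Gamma_Ne^{-D}$.

**2. Selecting the first point.** Let $N=1$, so that $U$ is a function of $(S,\Phi)$. Then $I(S,\Phi;Z)=I(S,U;Z)$, which gives

$$
H(S|Z,\Phi)=H(S)-I(S,U;Z)+I(\Phi;Z)=H(S|Z,U)-\mu+I(\Phi;Z).
$$

Let $\xi_*\le\xi$ be the smallest $p(\cdot|Z)$-score in $\Phi$. It is a function of $(\Phi,Z)$. Under the product of their marginal laws, it is exponential with mean one.

For $0<\theta<1$ let $g(x)=\theta[-\ln x-\gamma]^+$. This function is nonincreasing, and $g(\xi)$ has the law of $\theta[G]^+$. Also

$$
\int_0^\infty e^{g(x)}e^{-x}\,dx\le1+\int_0^{e^{-\gamma}}\big(e^{g(x)}-1\big)\,dx=1+\frac{\theta e^{-\gamma}}{1-\theta}.
$$

Apply the Donsker–Varadhan inequality $D(P\|Q)\ge\mathrm E_Pf-\ln\mathrm E_Qe^f$ to $f=g(\xi_*)$, with $P$ the joint law of $(\Phi,Z)$ and $Q$ the product law. Since $e^{-\gamma}<9/16$,

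$$
H(S|Z,U)-H(S|Z,\Phi)\le(1-\theta)\mu-\theta t+\ln\Big(1+\frac{9\theta}{16(1-\theta)}\Big).
$$

If $\mu\le1.8$, then $\theta=1/2$ makes the right side less than $1.35$. If $t\ge3\mu/16$, then $\theta=16/19$ makes it at most $\ln4$. In either case alternative (a) holds. From now on assume

$$
\mu>1.8,\qquad t<\tfrac3{16}\mu.\tag{11}
$$

**3. The law of the rank.** Let $\zeta$ be exponential with mean $1/\kappa$. Given $\zeta$, let $N$ be geometric on $\{1,2,\dots\}$ with success probability $e^{-\zeta}$. This is the Yule–Simon law:

$$
p_N(i)=\int_0^1\kappa x^\kappa(1-x)^{i-1}dx=\frac\kappa i\prod_{j=1}^i\frac j{j+\kappa}=\frac\kappa{i+\kappa}\,\mathrm P\{N\ge i\}.
$$

A geometric sum of independent unit exponentials is exponential. Hence $\Gamma_N=e^\zeta\eta$, where $\eta$ is a unit exponential and $\zeta$, $\eta$, $(S,U,Z)$ are independent. In particular, $\mathrm E\ln\Gamma_N=1/\kappa-\gamma$.

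Since $\ln(1+\kappa/j)\ge\kappa/(j+\kappa)$,

$$
H(N)\ge-\ln\kappa+\mathrm E\ln N+\sum_{j\ge1}\frac{\kappa}{j+\kappa}\mathrm P\{N\ge j\}=-\ln\kappa+\mathrm E\ln N+1 .
$$

Jensen's inequality gives $\ln i-\mathrm E\ln\Gamma_i\ge0$ for all $i$. At $i=1$ this difference equals $\gamma$, and $p_N(1)=\kappa/(1+\kappa)$. Thus $\mathrm E\ln N\ge1/\kappa-\gamma/(1+\kappa)$, and

$$
H(N)\ge\frac1\kappa-\ln\kappa+\alpha,\qquad\text{where }\alpha=1-\frac\gamma{1+\kappa}.\tag{12}
$$

The entropy $H(N)$ is continuous in $\kappa>0$, because $p_N(i)=O(i^{-1-\kappa})$ locally uniformly. By (12) it tends to infinity as $\kappa\to0$. At $\kappa=5/3$ we have $\mathrm EN=\mathrm Ee^\zeta=5/2$, so comparison with the geometric law gives $H(N)\le2.5\ln2.5-1.5\ln1.5<1.7$. By (11), we can choose $\kappa\in(0,5/3)$ such that

$$
H(N)=\mu .
$$

This gives the first part of alternative (b). It remains to show that $I(S;\Phi|U,Z)\le\ln4$.

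**4. Bounding the leakage.** Let $\Phi'$ be $\Phi$ with the selected point removed. The Mecke equation [17, Ch. 4] states that, for measurable $F\ge0$,

$$
\mathrm E\sum_{(u,\tau)\in\Phi}F\big(u,\tau,\Phi\setminus\{(u,\tau)\}\big)=\sum_u\int_0^\infty\mathrm EF(u,\tau,\Phi)\,d\tau .
$$

A point of rank $i$ is selected with probability $p_N(i)$. It follows that, given $(S,U,Z)=(s,u,z)$, the pair $(\tau,\Phi')$ has density $p_N(i)/p(u|s)$ with respect to Lebesgue measure times the law of $\Phi$. Here $i$ is the rank of $(u,\tau)$ among the $p(\cdot|s)$-scores of $\Phi'\cup\{(u,\tau)\}$, which equals $N$ at the realized point.

Let $\varphi$ be a positive probability density on $(0,\infty)$. Then $\varphi(\tau/p(u|z))/p(u|z)$ is also a probability density for $(\tau,\Phi')$, and it does not depend on $s$. Conditional mutual information is at most the average divergence from any such reference law. Since $(U,\tau,\Phi')$ determines $\Phi$,

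$$
\begin{aligned}
I(S;\Phi|U,Z)&\le I(S;\tau,\Phi'|U,Z)\le\mathrm E\ln\frac{p_N(N)\,p(U|Z)}{p(U|S)\,\varphi(\xi)}\\
&=-H(N)+\mu-\mathrm E\ln\varphi(\xi)=-\mathrm E\ln\varphi(\xi).
\end{aligned}\tag{13}
$$

To choose $\varphi$, define

$$
\psi(y)=\begin{cases}(\kappa y+1)/3,&y\ge0,\\-(\kappa y+1),&y<0,\end{cases}\qquad c_0=3e^{-1/3}+e .
$$

Then $\int_{\mathbb R}e^{-\psi}=c_0/\kappa$, so

$$
\varphi(x)=\frac\kappa{c_0x}\,e^{-\psi(-\ln x-\gamma)}
$$

is a probability density. Note that $-\ln\xi-\gamma=G-\zeta$.

For every real $w$,

$$
\mathrm E\,\psi(w-\zeta)=\tfrac\kappa3[w]^++\kappa[w]^- .\tag{14}
$$

For $w<0$ this follows from $\mathrm E\zeta=1/\kappa$. For $w\ge0$, memorylessness shows that $\kappa(w-\zeta)+1$ has conditional mean zero on $\{\zeta>w\}$. We may therefore use the first branch of $\psi$ throughout the expectation, which gives $\kappa w/3$.

By (14) and (11),

$$
\mathrm E\,\psi(G-\zeta)=\kappa\Big(\frac{\mu+t}3+t\Big)\le\sigma\kappa\mu,\qquad\text{where }\sigma=\frac7{12}.
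$$

Also $\mathrm E\ln\xi=1/\kappa-\gamma-\mu$. Substitute these into (13), and then use (12) with $H(N)=\mu$ and $\sigma\kappa<1$:

$$
\begin{aligned}
I(S;\Phi|U,Z)&\le\ln c_0-\gamma+\frac1\kappa-\ln\kappa-(1-\sigma\kappa)\mu\\
&\le(\ln c_0-\gamma+\sigma)+\sigma\kappa\ln\frac1\kappa-(1-\sigma\kappa)\alpha .
\end{aligned}\tag{15}
$$

**5. Evaluating the constant.** We have $c_0<4.868$ and $\ln c_0-\gamma+\sigma<1.589$.

Suppose $\kappa\le1/2$. The function

$$
(1-\sigma\kappa)\alpha=1-\sigma\kappa+\gamma\sigma-\frac{\gamma(1+\sigma)}{1+\kappa}
$$

is concave in $\kappa$ and exceeds $0.422$ at both $\kappa=0$ and $\kappa=1/2$. Also $\sigma\kappa\ln(1/\kappa)\le\sigma/e<0.215$. Hence (15) is less than $1.589+0.215-0.422=1.382$.

Suppose $\kappa>1/2$. Then $\alpha>\alpha_0=0.615$. Since $\kappa(\alpha_0-\ln\kappa)\le e^{\alpha_0-1}$, expression (15) is less than

$$
1.589+\sigma e^{\alpha_0-1}-\alpha_0<1.372 .
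$$

Both values are below $\ln4$, so alternative (b) holds.

**6. A finite alphabet for $\Phi$.** Given $\Phi$, the law of $(S,U,Z)$ is $p(s)k_\Phi(u|s)p(z|s,u)$, where the stochastic matrix $k_\Phi$ lies in a compact set. The entries $p(u|s)$ and the entropies $H(U|S,\Phi)$, $H(S|Z,\Phi)$, $H(S|Z,U,\Phi)$ are expectations of finitely many continuous functions of $k_\Phi$. By Carathéodory's theorem, some finitely supported law on matrices has the same expectations. Replace $\Phi$ by a variable with this law, independent of $S$. ∎

## Appendix III: Proof of Proposition 1

**1. The earlier lower bounds.** By (3), $R_{\rm KDW}$ is the maximum of $I(V;B)-I(V;Z)$, since adjoining $S$ to $V$ cannot decrease this difference. Conditioning on a variable $Q$ independent of $S$ leaves the state pmf unchanged. Hence, whenever $(Q,V)\to(X,S)\to(Y,Z)$ is a Markov chain,

$$
I(V;B|Q)-I(V;Z|Q)\le R_{\rm KDW}.\tag{16}
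$$

Both terms of (1) are at most $R_{\rm KDW}$; for the second, take $V$ constant in the definition of $R_{\rm KDW}$. The causal bound of [6, Sec. IV], which contains that of [5], is at most $I(V;B|U)-I(V;Z|U)$ with $U=Q$ or $U=(Q,S)$. For $U=Q$, apply (16). For $U=(Q,S)$, apply (16) to $(V,S)$ and drop the nonnegative term $H(S|Z,Q)$.

In this paragraph only, $Q,U,T,V$ denote the auxiliaries of [7, Theorem 1], and $\Sigma$ is the Shannon strategy. Their pmf is $p(q,u)p(\sigma|u)p(s,y,z|\sigma)p(v|u,\sigma,s)p(t|v)$. Put $d=I(V;\Sigma,S|U,B)$ and $C_0=\max_{p(x|s)}I(X;Y|S)$. Each of the two rates in that theorem is at most $I(U;B)-d\le C_0-d$. Each is also at most the following, with $Q=U$ for the second rate:

$$
\begin{aligned}
&I(U;B|Q)-I(U;Z|Q)+I(V;B|U,T)-I(V;Z|U,T)\\
&\qquad=I(U,V;B|Q)-I(U,V;Z|Q)+I(T;Z|U)-I(T;B|U)\le R_{\rm KDW}+d .
\end{aligned}
$$

The last step uses (16) and $I(T;Z|U)-I(T;B|U)\le I(T;\Sigma,S|U,B)\le d$. Averaging the two bounds gives

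$$
R_{\rm BPS}\le(C_0+R_{\rm KDW})/2.\tag{17}
$$

**2. Three inequalities.** If an admissible triple satisfies (6) and $V$ includes $S$, then

$$
\Delta\le H(S|Z,T)+I(V;Y|U,S,Z),\tag{18}
$$

$$
\Delta\le I(V;B)-I(V;Z|T).\tag{19}
$$

The first follows from the definition of $\Delta$. The second follows from (3), (6), and the chain rule.

Next, let $W,X_2$ be random elements of a field of size $q$, where $W$ takes at most $w_0$ values. Let $A$ be uniform on the field and independent of them. Then

$$
H(X_2+AW|A)\ge H(W)-\log(1+w_0/q).\tag{20}
$$

To see this, fix $(w,x)$. A pair $(w',x')$ with $w'\ne w$ satisfies $x'+Aw'=x+Aw$ with probability $1/q$. So the conditional probability of the output $x+Aw$ given $A$ has mean at most $p(w)+1/q$. Two applications of Jensen's inequality give

$$
H(X_2+AW|A)\ge H(W)-\mathrm E\log\Big(1+\frac1{q\,p(W)}\Big)\ge H(W)-\log(1+w_0/q).
$$

**3. The channel.** Let $m=2^{3\ell}$, $k=2^{4\ell}$, and $a=(k+m-4\ell)/2$. The input is $X=(X_1,X_2)$, where each component is a $k$-bit string, viewed as an element of the field of size $2^k$. The state contains a fair bit $J$, which the eavesdropper also sees.

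- If $J=0$, the rest of the state consists of $m-4\ell$ uniform bits. Both receivers see the first $m$ bits of $X_1$.
- If $J=1$, the rest of the state consists of a length $\Lambda$, uniform on $[1:k]$, and a uniform string of $\Lambda$ bits. Overwriting the first $\Lambda$ bits of $X_1$ by this string gives $W$. The eavesdropper sees $W$. The receiver sees $(A,X_2+AW)$, with $A$ uniform and independent.

Here $C_0=(k+m)/2=a+2\ell$. With $X$ uniform, $U=Z$, and $V=(Z,X)$, the string $W$ is independent of $\Lambda$, and $\Delta=I(V;Y|S)=C_0$. Thus $C_{\rm S-NCSI}=a+2\ell$.

**4. The lower bound.** Let $T$ be a uniform $m$-bit string, and send it when $J=0$. When $J=1$, choose $X_2$ uniformly. Choose the first $m\lceil\Lambda/m\rceil$ bits of $X_1$ uniformly, and set its other bits to zero. Take $U=(T,Z)$ and $V=(U,X)$.

Fewer than $m$ bits of $W$ are random given $S$. Hence $H(U|T,B)\le m/2=I(T;Y|S)$, and (4) holds. Given $J=1$ and $\lceil\Lambda/m\rceil$, the length $\Lambda$ is uniform on $m$ values and independent of $(W,T)$. Therefore $\Delta\ge a+\frac12\log m$. Since $I(V;Y|S)=C_0$, we get $R^-\ge a+\frac32\ell$.

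**5. The upper bounds.** Take any admissible triple in which $V$ includes $S$. Let a subscript denote conditioning on that value of $J$, and put

$$
h=H_1(S|W,T),\qquad r=H_1(W|S,T).
$$

Given $J=1$, the independence of $T$ and $S$ and Bayes' rule give

$$
\Lambda+\log\big(k\,p(W|T)\big)=\log p(W|S,T)-\log p(S|W,T).
$$

So $\Lambda$ is within mean absolute distance $h+r$ of a function of $(W,T)$. Add independent uniform noise on $[0,1]$ to $\Lambda$. A real variable of mean absolute value $x$ has differential entropy at most $\log(2ex)$. Since $h=H_1(\Lambda|W,T)$, we obtain

$$
2^h\le2e(h+r+1).\tag{21}
$$

By (20), $I_1(V;Y|S)+H_1(W|V)\le k+1$. Also $H_1(S)-H_1(W|T)=h-r$. Hence

$$
I_1(V;B)-I_1(V;Z|T)\le k+1+h-r .
$$

For $J=0$, the corresponding difference is at most $(m-4\ell)+m$. If $T$ is constant, it is at most $m-4\ell$, because $I_0(V;Y|S)\le I_0(V;Z)$. The contributions of $J$ itself cancel. Thus

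$$
I(V;B)-I(V;Z|T)\le a+\tfrac12(h-r+1+m),\tag{22}
$$

and the term $m$ may be omitted when $T$ is constant.

If $r\le h$, then (21) forces $h\le7$. So $h-r\le7$ always, and (22) with constant $T$ gives $R_{\rm KDW}\le a+4$. By (17), $R_{\rm BPS}\le a+\ell+2$.

Finally, suppose that the triple satisfies (6) and that $\Delta\ge a$. By (19) and (22), $r\le h+m+1$. Then (21) gives $2^h\le2e(2h+m+2)$, and hence $h\le\log m+6$, since $m\ge8$. By (18),

$$
\Delta\le a+h/2\le a+\tfrac32\ell+3 .
$$

This proves the bound on $R^+$. ∎

## Appendix IV: Proof of Proposition 2

Let $q$ be a large prime and let $X=(X_1,X_2)\in\{1,2\}\times\mathbb F_q$. The state contains a bit $J$ with $\mathrm P\{J=1\}=4/7$, which the eavesdropper also sees.

- If $J=0$, there is no further state, and both receivers see $X_1$. Put $W=0$.
- If $J=1$, the state contains a uniform symbol $S'\in\{0,1,2\}$. Put $W=S'+X_1\bmod3$, regarded as an element of $\mathbb F_q$. The receiver sees $(A,X_2+AW)$, with $A$ uniform on $\mathbb F_q$ and independent. Let $Z'$ be $W$ or $S'$ with equal probability, and let $Z''=(Z',W)$. The eavesdropper's output $Z$ is $Z'$ or $Z''$ with equal probability. Each output indicates which variables it contains.

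For $J=0$ put $Z'=Z''=Z$. Let $a=\frac47(\log q+\frac12)$.

**1. The value of the upper bound.** Let $T$ be uniform on $\{1,2\}$. Send $X_1=T$ when $J=0$, and an independent uniform $X$ when $J=1$. Take $U=(T,J,W)$ and $V=(U,X,S)$. Then $\Delta=a\le I(V;Y|S)$, and

$$
H(U|T,B)-H(U|T,Z)=\tfrac47-\tfrac17=I(T;B).
$$

This is (6) with equality, so $R^+\ge a$.

**2. A stronger converse.** Consider codes that achieve rate $R$. For $\tilde Z\in\{Z,Z',Z''\}$ define

$$
\Psi(\tilde Z)=\tfrac1n\big(I(X^n,S^n;B^n)-I(X^n,S^n;\tilde Z^n)\big).
$$

With $V_i$ as in Section V, the second line of (9) and the sum identity give

$$
R-\epsilon_n\le\Psi(Z)+\frac1n\sum_{i=1}^n\big(I(X_i;Z_i|V_i)-I(X_i;Y_i|V_i)\big)\le\Psi(Z)+\log(1+3/q).
$$

For the last step, condition on $V_i=v$. The two mutual informations are equal if $J_i=0$. If $J_i=1$, the first is at most $H(W_i|V_i=v)$, and (20) bounds the second from below.

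The eavesdropper sees $Z'^n$ together with each $W_i$ independently with probability $1/2$. By the chain rule, these extra symbols have conditional entropy at least $\frac12\sum_iH(W_i|W^{i-1},Z'^n)=\frac12H(W^n|Z'^n)$. Hence

$$
\Psi(Z)\le\tfrac12\Psi(Z')+\tfrac12\Psi(Z'').
$$

Now repeat Section V with $X^n$ in place of $M$. It shows that each of $\Psi(Z')$ and $\Psi(Z'')$ equals $\Delta$ for a triple that satisfies (6) for the corresponding eavesdropper, with $V$ including $(X,S)$. For each triple define $h=H_1(S|W,T)\le1$ and $r=H_1(W|S,T)$. Inequality (18) gives $\Psi(Z')\le a$. Since $I_1(V;Z''|T)=H_1(W|T)+h/2$, inequalities (18) and (19) give

$$
\Psi(Z'')\le\tfrac47\Big(\log q+\min\big\{\tfrac h2,\ \tfrac h2+\tfrac34-r\big\}\Big).
$$

Suppose $h=1$. Then, given $J=1$ and $T=t$, we have $p(s',w)=p(w)/2$ for all $s'\ne w$. Since $S'$ is uniform, $(S',W)$ must be uniform on its six possible values. Hence $r=1$.

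The set of possible pairs $(h,r)$ is the convex hull of a compact set and does not depend on $q$. The minimum above is therefore at most $\frac12-c_1$, for some $c_1>0$ independent of $q$. Combining the bounds,

$$
C_{\rm S-CSI}\le a-\tfrac27c_1+\log(1+3/q),
$$

which is less than $a\le R^+$ for large $q$. ∎

## Appendix V: Cardinality Bounds

A nonempty polytope of pmfs defined by $j$ linear equations, including normalization, has a vertex that minimizes entropy. This vertex has at most $j$ atoms. We apply this fact three times, each time reweighting one variable and keeping the conditional laws given that variable fixed.

1. Reweight $p(t)$, preserving $p(x,s)$, $\Delta$, and $H(Y|V,S)$. For Theorem 1, also preserve $H(U|T)+H(B|U)$. For Theorem 2, preserve $I(U;Z|T)+H(B|U)$ instead.

2. For each $t$, reweight $p(u|t)$, preserving $p(x,s|t)$ and the values of $\Delta$ and $H(Y|V,S)$ conditional on $T=t$. For Theorem 1, also preserve the conditional value of $H(B|U)$; the entropy $H(U|T=t)$ does not increase. For Theorem 2, preserve that of $H(B|U)-H(Z|U)$ instead; the entropy $H(Z|T=t)$ is unchanged.

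3. For each $u$, reweight $p(v|u)$, preserving $p(x,s|u)$, $H(Y|V,S,U=u)$, and $H(Z|V,S,U=u)$.

Each step uses at most $c=|\mathcal X||\mathcal S|+3$ equations. It preserves admissibility, the value $R(U,V)$, and the relevant constraint. Hence $T$ needs at most $c$ values, $U$ needs at most $c$ values for each $t$, and $V$ needs at most $c$ values for each $u$. ∎
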